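\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\uqlg}{U_q(\mathcal L\g)}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title{Monomial $\ell$-weight bases for quantum loop algebras}
\author{Claude}
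\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. We determine when Young's lowering $\ell$-root operators for $\uqlg$ admit a basis with the compatibility property of the canonical basis: in each module, the elements that do not kill the highest vector should give a basis. For local Weyl modules we construct such a basis in every type, as an explicit set of monomials. For finite-dimensional simple modules we prove that one exists if and only if $\g=\slt$, and in that case it too consists of explicit monomials.
\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional module over a quantum loop algebra $\uqlg$ splits into generalized eigenspaces for the loop Cartan subalgebra. These are its $\ell$-weight spaces, and their dimensions make up its $q$-character \cite{FR}. For simple modules the dimensions can now be computed by a Kazhdan--Lusztig algorithm: see \cite{Nak} for simply-laced types, \cite{FQ} for classical types, and \cite{CSX} and the references there for all types. Much less is known about how to name vectors in these spaces. When they are all one-dimensional there is little to choose, and one obtains bases of Gelfand--Tsetlin type, as in \cite{NT}. In general they are large, and the loop Cartan subalgebra acts on them with Jordan blocks.

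Young \cite{Y} introduced operators suited to this problem. He split the Drinfeld generators $x^-_{i,r}$ into \emph{$\ell$-root operators} $E_{p,k}$, where $p=(i,a)$ consists of a Dynkin node and a spectral parameter and $k\ge0$. Each of them changes the $\ell$-weight by one simple $\ell$-root. A monomial in the $E_{p,k}$ therefore sends a highest vector $v$ into a single $\ell$-weight space, and the problem is to decide which monomials to use.

The model is Lusztig's canonical basis \cite{L}. It is one set $\B$ of lowering operators such that, in every simple module, the nonzero vectors $bv$ with $b\in\B$ form a basis. We call a set with this property \emph{adapted} to the modules in question. For $\g=\slt$, Young found a monomial basis of the algebra of lowering operators, asked whether it is adapted to the simple modules, and showed by an example that it is not \cite[\S6.2]{Y}. This leaves open whether some other basis is. For $\g\neq\slt$ he posed the construction of any basis as a problem \cite[\S1]{Y}.

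\medskip

Our main result, Theorem \ref{main}, says the following.
\begin{enumerate}[(i)]
\item For every $\g$, one explicit set of monomials is adapted to all local Weyl modules. Its only input is a monomial basis of each fundamental module.
\item For $\g=\slt$, a second explicit set of monomials is adapted to all finite-dimensional simple modules.
\item For every other $\g$, no set is adapted to all finite-dimensional simple modules, even if infinite linear combinations of monomials are allowed.
\item The sets in (i) and (ii) are topological bases of the algebra of lowering $\ell$-root operators acting on finite-dimensional modules.
\end{enumerate}

Parts (i) and (ii) rest on one observation (Lemma \ref{tensor}). Let $L$ be simple, with highest vector $v_L$, and suppose that its highest $\ell$-weight has a pole of order $\lambda\geq0$ at $p$. Then $E_{p,k+\lambda}$ acts on $V\otimes v_L$ as $E_{p,k}$ acts on $V$, up to an automorphism. So the index $k$ can be used to choose the tensor factor on which an operator acts. Part (iii) comes from the cubic Serre relation. It forces three simple modules to define three distinct lines in a plane, and three such lines cannot all be coordinate lines.

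Several ingredients have precedents. Monomial bases of Weyl modules for current algebras were found by Chari--Pressley \cite{CP2} for $\slt$ and by Chari--Loktev \cite{CL} in type A; they are weight bases and do not see $\ell$-weights. Cyclicity of ordered tensor products is due to Chari, Kashiwara and Varagnolo--Vasserot \cite{Ch,K,VV}. Proposition \ref{product} refines the kind of argument used for such results, and its hypothesis is close to the cyclicity criterion of Gautam--Wendlandt for Yangians \cite{GW}. Proposition \ref{poles} is a local form of Negu\c t's residue description of simple modules \cite{Ne1,Ne2}. Chen--Su--Xu \cite{CSX} use polynomially decorated words, essentially our monomials, to realize each standard module geometrically. Finally, the two orderings of monomials that appear for $\slt$ parallel Rim\'anyi's two factorizations of the cohomological Hall algebra of a Dynkin quiver \cite{R}. The contribution here is the simultaneous compatibility in (i) and (ii), with its exact vanishing rule, and the obstruction in (iii).

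We should also say what is not achieved.
\begin{itemize}
\item We give no closed-form basis for an arbitrary simple module in rank at least two. By (iii), such bases cannot come from one adapted set. Simple products of Kirillov--Reshetikhin modules are treated in \S\ref{KRsec}.
\item Part (iv) concerns operators on modules. We make no claim about the faithfulness of the action of the abstractly presented algebra of \cite{Y}.
\end{itemize}

\smallskip

In \S\ref{back} we fix notation and state the results that we quote. The role of pole orders, and the action on tensor products, are explained in \S\ref{key}. The monomials are defined and Theorem \ref{main} is stated in \S\ref{statement}, and the proof is in \S\ref{proofsec}. Examples follow in \S\ref{apps}.

\section{Background: $\ell$-weights and $\ell$-root operators}\label{back}

\subsection{Quantum loop algebras}
Our conventions are those of \cite[\S2]{Y}. Thus $\g$ has Cartan matrix $(C_{ij})_{i,j\in I}$ with symmetrization $B_{ij}=r_iC_{ij}$, the number $q\in\C^\times$ is transcendental, and $q_i=q^{r_i}$. The algebra $U=\uqlg$ has Drinfeld generators $x^\pm_{i,r}$, $k_i^{\pm1}$, $h_{i,r}$, and Cartan series $\phi_i^\pm(u)=\sum_{r\ge0}\phi^\pm_{i,\pm r}u^{\pm r}$. For a Laurent polynomial $f=\sum f_rz^r$ we write $x_i^\pm(f)=\sum f_rx^\pm_{i,r}$.

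\emph{All modules are finite-dimensional and of type $1$.} On a module $V$, the series $\phi_i^\pm(z^{-1})$ are the expansions at $z=\infty$ and $z=0$ of one $\End(V)$-valued rational function $\phi_i(z)$; this follows from \cite[Proposition 3.7]{Y}.

Tensor products use the Drinfeld--Jimbo coproduct, with $\Delta(x^-_{i,0})=x^-_{i,0}\otimes k_i^{-1}+1\otimes x^-_{i,0}$. We need two standard formulas (see \cite[Proposition 4.4]{CP1}, \cite[\S7]{D}, \cite[\S2]{Ch}, \cite[\S2]{H}). The first is
\begin{equation}\label{Dh}
\Delta(h_{i,r})\in h_{i,r}\otimes1+1\otimes h_{i,r}+\sum_{\beta>0}U_{-\beta}\otimes U_\beta ,
\end{equation}
where $U_\beta$ is the weight space of $U$ and $\beta$ runs over nonzero sums of simple roots. The second holds modulo $\sum_{j,s}U\otimes Ux^+_{j,s}$:
\begin{equation}\label{Dx}
\Delta(x^-_{i,r})\equiv1\otimes x^-_{i,r}+
\begin{cases}
\sum_{s=1}^{r}x^-_{i,s}\otimes\phi^+_{i,r-s},&r>0,\\[2pt]
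\sum_{s=r}^{0}x^-_{i,s}\otimes\phi^-_{i,r-s},&r\le0.
\end{cases}
\end{equation}

\subsection{$\ell$-weights, fundamental modules and Weyl modules}
Elements of $\V=I\times\C^\times$ are called \emph{vertices}. We regard an $\ell$-weight as a tuple $\gamma=(\gamma_i(z))_{i\in I}$ of rational functions. Put
\[
g_{ij}(z,w)=\frac{q^{-B_{ij}}z-w}{z-q^{-B_{ij}}w},\qquad
(A_{j,a}^{-1})_i=g_{ij}(z,a),\qquad
(Y_{j,a})_i=\Big(q_j\frac{z-q_j^{-2}a}{z-a}\Big)^{\delta_{ij}} .
\]
At a vertex $p=(i,a)$ we use the local coordinate $z=a(1+\xi)$. We write $\gamma_p=\gamma_i(a(1+\xi))\in\C((\xi))$, and $\lambda_p(\gamma)\in\Z$ for the order of its pole, a zero being counted negatively.

A \emph{content} is a finite formal sum $\nu$ of vertices, with repetitions allowed. If $V$ is generated by a highest vector $v$ of $\ell$-weight $\gamma$, then $V_\nu$ denotes its $\ell$-weight space of $\ell$-weight $\gamma\prod_pA_p^{-\nu_p}$. Distinct contents give distinct $\ell$-weights, and $V=\bigoplus_\nu V_\nu$. Since $q$-characters are multiplicative \cite{FR}, contents add in tensor products. The \emph{dominant} $\ell$-weights are the finite products $\gamma=\prod Y_p^{w_p}$ with $w_p\ge0$. They label the simple modules $L(\gamma)$.

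Fix a total order on $\V$ such that
\[
(i,a)<(j,b)\qquad\text{whenever}\qquad bq_j^{-1}\in aq_i^{-1}q^{\Z_{>0}} .
\]
The $\ell$-weight $Y_p$ has a simple pole at $p$, and its only zero is at a vertex smaller than $p$. We quote three facts.

\begin{enumerate}[(F1)]
\item Every nonzero content of the fundamental module $L(Y_p)$ is the sum of $p$ and some vertices greater than $p$ \cite[\S6.1]{FM}. (Our $Y_{i,a}$ is $Y_{i,aq_i^{-1}}$ in \cite{FM}.)
\item For dominant $\gamma=\prod Y_p^{w_p}$ there is a largest module $W(\gamma)$ generated by a highest vector of $\ell$-weight $\gamma$, the \emph{local Weyl module}. Every other such module is a quotient of it, and $\dim W(\gamma)=\prod_p(\dim L(Y_p))^{w_p}$ \cite{CP2,CM,Nao}.
\item Let $\g=\slt$, so that $\V=\C^\times$. A \emph{string} with top $a$ and length $l\geq1$ is a set $S=\{a,aq^{-2},\dots,aq^{-2(l-1)}\}$. The module $L(S)=L(\prod_{b\in S}Y_b)$ has dimension $l+1$, and its contents are the sums of the first $j$ elements of $S$, for $0\le j\le l$. Every dominant $\gamma$ factors uniquely into strings in \emph{general position}, meaning that if the union of two of them is a string then one contains the other. Then $L(\gamma)$ is the tensor product of the corresponding $L(S)$, in any order \cite{CP1,FR}.
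\end{enumerate}

\subsection{$\ell$-root operators}
By \cite[Proposition 3.7]{Y}, every module $V$ carries unique operators $E^\pm_{p,k}$, for $p\in\V$ and $k\ge0$, almost all zero, such that
\begin{equation}\label{split}
x_i^\pm(f)=\sum_{a\in\C^\times}E^\pm_{(i,a)}\big(f(a(1+\xi))\big),\qquad\text{where}\quad E_p^\pm\Big(\sum_kc_k\xi^k\Big):=\sum_kc_kE^\pm_{p,k}.
\end{equation}
The operator $E^\pm_{p,k}$ multiplies $\ell$-weights by $A_p^{\pm1}$. We abbreviate $E^-$ to $E$, and call $k$ the \emph{index} of the \emph{letter} $E_{p,k}$.

A Laurent polynomial can have arbitrary jets at finitely many points of $\C^\times$. So on any finite collection of modules, each $E_{(i,a)}^\pm(f)$ with $f\in\C[[\xi]]$ equals $x_i^\pm(\tilde f)$ for a single Laurent polynomial $\tilde f$. We refer to this as \emph{interpolation}. In particular the $\ell$-root operators commute with module maps.

Given a word $\bp=p_1\cdots p_n$ with $p_s=(i_s,a_s)$, and $F=\sum F_{k_1\dots k_n}\xi_1^{k_1}\cdots\xi_n^{k_n}\in\C[[\xi_1,\dots,\xi_n]]$, put
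\[
[\bp;F]=\sum F_{k_1\dots k_n}E_{p_1,k_1}\cdots E_{p_n,k_n},\qquad z_s=a_s(1+\xi_s).
\]
Let $\F_\nu$ be the space of formal sums of such expressions with $p_1+\dots+p_n=\nu$. It acts on every module. If $V$ is generated by a highest vector $v$, then $V_\nu=\F_\nu v$, and we set $\Ann_\nu V=\{y\in\F_\nu:yv=0\}$.

By interpolation, the defining relations of $U$ give the following identities on every module:
\begin{gather}
[E^+_p(f),E_{p'}(f')]=\delta_{pp'}\Res_\xi(ff'\,\Phi_p),\qquad
\Phi_{(i,a)}:=\frac{\phi_i(a(1+\xi))}{(q_i-q_i^{-1})(1+\xi)},\label{rel1}\\
\phi_i(z)\,E_{(j,a)}(f)=E_{(j,a)}\big(f\,g_{ij}(z,a(1+\xi))\big)\,\phi_i(z),\label{rel2}\\
[p_1p_2;(z_1-q^{-B_{i_1i_2}}z_2)F]=[p_2p_1;(q^{-B_{i_1i_2}}z_1-z_2)F].\label{rel3}
\end{gather}
In \eqref{rel2} we expand in $\C(z)[[\xi]]$. In \eqref{rel3} each variable stays attached to its own letter.

\begin{lem}\label{cartan}
Let $V$ be generated by a highest vector $v$.
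\begin{enumerate}[(i)]
\item Given units $\theta_p\in\C[[\xi]]$ for $p\in\V$, there is $T\in GL(V)$ with $Tv=v$ and $TE_p(f)T^{-1}=E_p(\theta_pf)$ for all $p$ and $f$.
\item Suppose that $\nu$ has no repeated vertex and $\dim V_\nu=1$. Then every monomial of content $\nu$ with a positive index kills $v$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $[h_{i,r},x_j^-(f)]=-\frac1r[rB_{ij}]_q\,x_j^-(z^rf)$, and the matrix $([rB_{ij}]_q)_{i,j}$ is invertible for $r\ge1$. Polynomials without constant term realize arbitrary jets at finitely many nonzero points. Hence, for any $d_p\in\C[[\xi]]$, some linear combination $D$ of the $h_{i,r}$ satisfies $[D,E_p(f)]=E_p(d_pf)$ on $V$. Subtracting a scalar, we may assume that $Dv=0$.

For (i), take $d_p=\log\theta_p$ and $T=e^D$. For (ii), take $d_p=\xi$ at one vertex of $\nu$ and $d_p=0$ elsewhere. On vectors $bv$ with $b$ a monomial of content $\nu$, the operator $D$ raises the index at that vertex by one. So $D$ is nilpotent on the line $V_\nu$, and therefore zero there.
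\end{proof}

\section{Pole orders, and the action on tensor products}\label{key}

\subsection{Annihilators of highest vectors}
For $p\in\V$ and $h\in\C((\xi))$ define $\partial_{p,h}\colon\F_\nu\to\F_{\nu-p}$ by
\begin{equation}\label{partial}
\partial_{p,h}[\bp;F]=\sum_{s:\,p_s=p}\Big[p_1\cdots\widehat{p_s}\cdots p_n;\ \Res_{\xi_s}\Big(h(\xi_s)\,F\prod_{t>s}g_{i_si_t}(z_s,z_t)\Big)\Big].
\end{equation}
Here the argument of the residue is expanded as a power series in the $\xi_t$ with $t\ne s$, with coefficients in $\C((\xi_s))$.

Write $\Phi_p=\sum_m\Phi_{p,m}\xi^m$. Commute $E_p^+(f)$ through a monomial using \eqref{rel1}, and then move $\Phi_p$ to the right using \eqref{rel2}. This gives, on every module,
\begin{equation}\label{comm}
[E_p^+(f),y]=\sum_m(\partial_{p,f\xi^m}y)\,\Phi_{p,m}\qquad(y\in\F_\nu).
\end{equation}
The sum is finite on each module. Indeed $\Phi_{p,m}=0$ for $m\ll0$, while for $m\gg0$ every monomial in $\partial_{p,f\xi^m}y$ has a large index.

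\begin{prop}\label{poles}
Let $\nu$ consist of $n$ vertices and let $y\in\F_\nu$. Then $y\in\Ann_\nu L(\gamma)$ if and only if
\[
\partial_{p_1,h_1}\cdots\partial_{p_n,h_n}y=0\qquad\text{whenever }\ p_1+\dots+p_n=\nu\ \text{ and }\ h_s\in\xi^{-\lambda_{p_s}(\gamma)}\C[[\xi]].
\]
In particular:
\begin{enumerate}[(i)]
\item $E_p(f)$ kills the highest vector of $L(\gamma)$ if and only if $f\gamma_p\in\C[[\xi]]$;
\item if $\lambda_p(\gamma')\le\lambda_p(\gamma)$ for all $p$ occurring in $\nu$, then $\Ann_\nu L(\gamma)\subset\Ann_\nu L(\gamma')$.
\end{enumerate}
\end{prop}

\begin{proof}
By simplicity, $yv=0$ if and only if $yv$ is killed by every product of raising $\ell$-root operators of total content $\nu$. On $v$, the series $\Phi_p$ acts as $\gamma_p$ times a unit. So \eqref{comm} gives $E_p^+(f)yv=(\partial_{p,h}y)v$, where $h$ runs through $\xi^{-\lambda_p(\gamma)}\C[[\xi]]$ as $f$ runs through $\C[[\xi]]$. Now iterate.
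\end{proof}

The dominant $\ell$-weight $Y_{i,a}Y_{i,aq_i^{-2}}\cdots Y_{i,aq_i^{-2(l-1)}}$ has one pole, at $(i,a)$, and one zero, at $(i,aq_i^{-2l})$. Taking products of these with $l$ large, we see that
\begin{equation}\label{large}
\text{dominant $\ell$-weights have arbitrarily large pole orders on any finite set of vertices.}
\end{equation}

\begin{prop}\label{faithful}
If $y\in\F_\nu$ kills the highest vector of every simple module, then $y$ acts as zero on every module.
\end{prop}

\begin{proof}
By Proposition \ref{poles} and \eqref{large}, the hypothesis says that $\partial_{p_1,h_1}\cdots\partial_{p_n,h_n}y=0$ for all $h_s\in\C((\xi))$. So it is inherited by each $\partial_{p,h}y$. We use induction on $n$, the case $n=0$ being trivial.

Let $n>0$ and let $V$ be a module. By induction and \eqref{comm}, $y$ commutes on $V$ with all $x^+_{i,0}$. It has weight $-\beta$, where $\beta=\sum n_i\alpha_i$ is a nonzero sum of simple roots. Put $y'=y\prod k_i^{n_i}$. Then $x^+_{i,0}y'=k_iy'k_i^{-1}x^+_{i,0}$ for all $i$. This says that $y'$ is killed by the raising generators in the adjoint action of $U_q(\g)$ on $\End(V)$. As $-\beta$ is not dominant, $y'=0$.
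\end{proof}

\subsection{Tensor products}
In a module generated by a highest vector, the \emph{depth} of a vector of content $\nu$ is the number of vertices in $\nu$.

\begin{lem}\label{tensor}
Let $V$ be a module, let $u\in V$, and let $L$ be generated by a highest vector $v_L$ of $\ell$-weight $\gamma$.
\begin{enumerate}[(i)]
\item If $\nu$ has $n$ vertices and $y\in\F_\nu$, then $y(u\otimes v_L)-u\otimes yv_L$ is a sum of tensors whose second factors have depth less than $n$.
\item If $L$ is simple and both $f$ and $f\gamma_p$ lie in $\C[[\xi]]$, then
\[
E_p(f)(u\otimes v_L)=\big(E_p(f\gamma_p)u\big)\otimes v_L .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $G_d\subset V\otimes L$ be spanned by the tensors whose second factor has depth at most $d$. We claim that $\Delta(x^-_{i,r})-1\otimes x^-_{i,r}$ preserves each $G_d$. This is clear for $r=0$. The last term of \eqref{Dh} maps $G_d$ to $G_{d-1}$, and $[h_{i,\pm1},x^-_{i,r}]$ is a nonzero multiple of $x^-_{i,r\pm1}$. So the claim for $r$ implies the claim for $r\pm1$. By interpolation, $E_{p,k}-1\otimes E_{p,k}$ preserves each $G_d$, and (i) follows.

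(ii) Let $p=(i,a)$. Choose a Laurent polynomial $\tilde f$ that agrees with $f$ to high order at $a$, and vanishes to high order at every other point which is a pole of $\gamma_i$ or contributes to \eqref{split} on $V$, $L$ or $V\otimes L$. Then $\tilde f\gamma_i$ is a Laurent polynomial. By \eqref{Dx},
\[
x_i^-(\tilde f)(u\otimes v_L)=u\otimes x_i^-(\tilde f)v_L+x_i^-(f_++f_-)u\otimes v_L .
\]
Here $f_+$ is the part of positive degree in the expansion of $\tilde f\gamma_i$ at $\infty$, and $f_-$ is the part of nonpositive degree in its expansion at $0$. Hence $f_++f_-=\tilde f\gamma_i$, and the second term is $E_p(f\gamma_p)u\otimes v_L$. The first term is zero by Proposition \ref{poles}(i).
\end{proof}

We draw two consequences. The first produces bases and the second produces zeros. A \emph{monomial basis} of a module with highest vector $v$ is a finite set of monomials $b$ such that the vectors $bv$ form a basis.

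\begin{prop}\label{product}
Let $V$ and $L=L(\gamma)$ have monomial bases $\B_V$ and $\B_L$. Suppose that $\lambda_p(\gamma)\ge0$ at every vertex $p$ occurring in $\B_V$. Let $\sigma$ replace each letter $E_{p,k}$ by $E_{p,k+\lambda_p(\gamma)}$. Then
\[
\{c\,\sigma(b):c\in\B_L,\ b\in\B_V\}
\]
is a monomial basis of $V\otimes L$. In particular $v\otimes v_L$ generates $V\otimes L$.
\end{prop}

\begin{proof}
The series $\theta_p=\xi^{\lambda_p(\gamma)}\gamma_p$ are units. Let $T$ be given by Lemma \ref{cartan}(i). By Lemma \ref{tensor}(ii), $\sigma(b)(v\otimes v_L)=Tbv\otimes v_L$. By Lemma \ref{tensor}(i), $c\,\sigma(b)(v\otimes v_L)$ is then $Tbv\otimes cv_L$ plus terms of smaller depth in the second factor. The vectors $Tbv\otimes cv_L$ form a basis, and the result follows by triangularity.
\end{proof}

\begin{prop}\label{vanish}
Let $V$ be generated by a highest vector $v$, and let $v''$ be the product of the highest vectors in $L(\gamma_s)\otimes\dots\otimes L(\gamma_1)$. Let $y$ be a monomial of content $\nu$, each of whose letters $E_{p,k}$ satisfies
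\[
k\ge\sum_{t=1}^s\max(\lambda_p(\gamma_t),0).
\]
If $V_\nu=0$, then $y(v\otimes v'')=0$.
\end{prop}

\begin{proof}
The inequality allows us to apply Lemma \ref{tensor}(ii) to each letter $s$ times, once for each simple factor. Hence $y(v\otimes v'')=y'v\otimes v''$ for some $y'\in\F_\nu$, and $y'v\in V_\nu$.
\end{proof}

\section{The monomials and statement of main result}\label{statement}

\subsection{Adapted sets}
Let $\A_\nu^-$ be the quotient of $\F_\nu$ by the elements that act as zero on all modules. Then $\A^-=\bigoplus_\nu\A^-_\nu$ is the algebra of lowering $\ell$-root operators, completed in each content.

\begin{defn}
Let $V$ be generated by a highest vector $v$. A family $\B$ of elements of $\bigcup_\nu\F_\nu$ is \emph{adapted} to $V$ if the nonzero members of the family $(bv)_{b\in\B}$ form a basis of $V$.

A set $\B$ of monomials is a \emph{topological basis} of $\A^-$ if every element of every $\A_\nu^-$ is uniquely a linear combination, possibly infinite, of the elements of $\B$ of content $\nu$.
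\end{defn}

A basis coming from an adapted set is automatically a union of bases of the $\ell$-weight spaces.

\subsection{The set $\B^{W}$}
For each vertex $p$ choose a monomial basis $\B_p$ of $L(Y_p)$. By (F1) and Proposition \ref{poles}(i), each $c\in\B_p$ other than $1$ has the form $c=c'E_{p,0}$, where all letters of $c'$ are at vertices greater than $p$. Put
\[
c^{(n)}=c'E_{p,n},\qquad 1^{(n)}=1 .
\]
A \emph{path} $\pi$ assigns an element $\pi(p,n)\in\B_p$ to each $(p,n)\in\V\times\Z_{\ge0}$, almost always the element $1$. Define
\[
b_\pi=\prod_{(p,n)}\pi(p,n)^{(n)},
\]
where from left to right $p$ \emph{increases} and, for fixed $p$, $n$ increases. Let $\B^W$ be the family of all $b_\pi$.

\subsection{The set $\B^{L}$ for $\slt$}
For $a\in\C^\times$, $n\ge0$ and $j\ge1$ put
\[
C(a,n,j)=E_{aq^{-2(j-1)},0}\cdots E_{aq^{-4},0}\,E_{aq^{-2},0}\,E_{a,n},
\]
a monomial with $j$ letters, and put $C(a,n,0)=1$. For a finitely supported function $\rho\colon\C^\times\times\Z_{\ge0}\to\Z_{\ge0}$ define
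\[
c_\rho=\prod_{(a,n)}C(a,n,\rho(a,n)),
\]
where from left to right $a$ \emph{decreases} and, for fixed $a$, $n$ increases. Let $\B^L$ be the family of all $c_\rho$.

Given a dominant $\gamma$, factor it into strings as in (F3). Let $l_\gamma(a,0)\ge l_\gamma(a,1)\ge\cdots$ be the lengths of the strings with top $a$, followed by zeros.

\subsection{Main result}

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}[(i)]
\item For every $\g$, the set $\B^W$ is adapted to every local Weyl module. In $W(\prod_pY_p^{w_p})$,
\[
b_\pi v\ne0\iff\pi(p,n)=1\ \text{ for all }p\text{ and all }n\ge w_p .
\]
\item For $\g=\slt$, the set $\B^L$ is adapted to every simple module. In $L(\gamma)$,
\[
c_\rho v\neq0\iff\rho(a,n)\le l_\gamma(a,n)\ \text{ for all }(a,n).
\]
\item If $\g$ has rank at least two, no family is adapted to all simple modules.
\item The set $\B^W$ is a topological basis of $\A^-$. For $\g=\slt$, so is $\B^L$.
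\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{main}}\label{proofsec}

\subsection{Weyl modules}
Write $\gamma=\prod Y_p^{w_p}=Y_{p_1}\cdots Y_{p_N}$ with $p_1\le\dots\le p_N$, and put
\[
M=L(Y_{p_N})\otimes\dots\otimes L(Y_{p_1}).
\]
Say that a path $\pi$ \emph{fits} $\gamma$ if $\pi(p,n)=1$ whenever $n\ge w_p$.

We show by induction on $N$ that the $b_\pi$ with $\pi$ fitting $\gamma$ form a monomial basis of $M$. The case $N=0$ is trivial. Write $M=V\otimes L(Y_{p_1})$. By induction, $V$ has the monomial basis $\{b_{\pi'}\}$, with $\pi'$ fitting $\gamma Y_{p_1}^{-1}$. All letters of these monomials are at vertices $\ge p_1$, and the zero of $Y_{p_1}$ is at a smaller vertex. So Proposition \ref{product} applies.

The substitution $\sigma$ raises the index of each letter at $p_1$ by one. These letters are exactly the last letters of the factors $\pi'(p_1,n)^{(n)}\neq1$. Hence $c\,\sigma(b_{\pi'})=b_\pi$, where
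\[
\pi(p_1,0)=c,\qquad\pi(p_1,n+1)=\pi'(p_1,n),\qquad\pi(p,n)=\pi'(p,n)\quad(p\ne p_1).
\]
The assignment $(c,\pi')\mapsto\pi$ is a bijection onto the paths fitting $\gamma$. This completes the induction. In particular $M$ is generated by its highest vector, so $M\cong W(\gamma)$ by (F2).

Now suppose that $\pi$ does not fit $\gamma$. Choose $p$ and $n\ge w_p$ with $\pi(p,n)\ne1$. Let $y$ be the product of the factor $\pi(p,n)^{(n)}$ and all factors to its right in $b_\pi$. Every letter of $y$ is at a vertex $\ge p$. There is at least one letter at $p$, and all such letters have index at least $w_p$.

Write $M=V\otimes L(Y_{p_s})\otimes\dots\otimes L(Y_{p_1})$, where $V$ collects the factors with vertex greater than $p$. The remaining factors have their poles at vertices $\le p$, and exactly $w_p$ of them have a pole at $p$. By (F1), no content of $V$ contains $p$. Proposition \ref{vanish} shows that $y$, and hence $b_\pi$, kills the highest vector. This proves (i).

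\subsection{Simple modules for $\slt$}
Let $S$ be a string with top $a$ and length $l$. The highest $\ell$-weight of $L(S)$ has a simple pole at $a$, a simple zero at $aq^{-2l}$, and no other zeros or poles. If a monomial does not kill the highest vector, then the content of each of its right-hand segments occurs in $L(S)$. By (F3) this fixes the order of its letters, and by Lemma \ref{cartan}(ii) its indices are zero. Therefore $\{C(a,0,j):0\le j\le l\}$ is a monomial basis of $L(S)$.

List the strings of $\gamma$ as $S_1,\dots,S_N$, by decreasing top and, for equal tops, by decreasing length. Let $a_s$ and $l_s$ be the top and length of $S_s$. This list follows the order of the pairs $(a,n)$ in the definition of $c_\rho$. We claim that
\begin{equation}\label{avoid}
a_sq^{-2l_s}\notin S_t\qquad\text{for all }t\ge s .
\end{equation}
Otherwise $S_s\cup S_t$ is a string and $S_t\not\subset S_s$, so $S_s\subsetneq S_t$ by general position. As $a_t\le a_s$, this forces $a_t=a_s$ and $l_t>l_s$, contrary to the ordering.

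By (F3), $L(\gamma)=V\otimes L(S_1)$ with $V=L(S_N)\otimes\dots\otimes L(S_2)$ simple. By \eqref{avoid}, Proposition \ref{product} applies to any monomial basis of $V$. The vertex $a_1$ belongs to a string $S_t$ only as its top. So on the monomials provided by induction on $N$, the substitution $\sigma$ replaces $C(a_1,n,j)$ by $C(a_1,n+1,j)$ and fixes the other factors. It follows that the $c_\rho$ with $\rho\le l_\gamma$ form a monomial basis of $L(\gamma)$.

Suppose next that $\rho(a,n)>l:=l_\gamma(a,n)$. Let $y$ be the product of the factor of $c_\rho$ at $(a,n)$ and all factors to its right. Let $S_1,\dots,S_s$ be the strings whose positions precede $(a,n)$, and put $V=L(S_N)\otimes\dots\otimes L(S_{s+1})$. The letters of $y$ are at vertices $\le a$, and those at $a$ have index at least $n$. The tops of $S_1,\dots,S_s$ are $\ge a$, and at most $n$ of them equal $a$. So the inequality in Proposition \ref{vanish} holds.

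The content of $y$ contains the vertex $aq^{-2l}$. This vertex lies in none of $S_{s+1},\dots,S_N$. For $l>0$ this is \eqref{avoid} for the string $S_{s+1}$, and for $l=0$ it holds because all their tops are smaller than $a$. Hence $y$, and so $c_\rho$, kills the highest vector. This proves (ii).

\subsection{The obstruction in higher rank}
A connected Dynkin diagram with at least two nodes has nodes $i,j$ with $C_{ij}=-1$. Fix $a\in\C^\times$ and put
\[
p_0=(i,a),\qquad p_1=(j,aq_i),\qquad p_2=(i,aq_i^2),\qquad\delta=p_0+p_1+p_2 .
\]
Subscripts $t$ are read modulo $3$. We write $E_t=E_{p_t,0}$, and $z_t,\xi_t$ for the variables attached to $p_t$. Since $q^{-B_{ij}}=q_i$ and $q^{-B_{ii}}=q_i^{-2}$, the following holds for each $t$, where $B$ is the entry for the nodes of $p_t$ and $p_{t+1}$:
\begin{equation}\label{cycle}
z_{t+1}-q^{-B}z_t\in\C^\times(\xi_{t+1}-\xi_t),\qquad z_t-q^{-B}z_{t+1}\ \text{ is a unit.}
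\end{equation}
By interpolation, the cubic Serre relation gives, for any indices $k_0,k_1,k_2$ and with $X_t=E_{p_t,k_t}$,
\begin{equation}\label{serre}
X_0X_2X_1+X_2X_0X_1-[2]_{q_i}(X_0X_1X_2+X_2X_1X_0)+X_1X_0X_2+X_1X_2X_0=0 .
\end{equation}

Consider the dominant $\ell$-weights $\gamma^0=Y_{p_0}$, $\gamma^1=Y_{p_1}$ and $\gamma^2=Y_{p_0}Y_{p_2}$. They satisfy $\lambda_{p_s}(\gamma^t)=\delta_{st}$. We shall show that no family is adapted to all four of the modules
\[
L=L(\gamma^0\gamma^1\gamma^2),\qquad L_t=L(\gamma^{t+1}\gamma^{t+2})\quad(t=0,1,2).
\]

\begin{lem}\label{line}
Put $c_t=E_{t+2}E_{t+1}E_t$. Then $\dim(L_t)_\delta=1$, and in $L_t$ we have $c_tv=0$ and $c_{t+2}v\ne0$.
\end{lem}

\begin{proof}
We first examine the contents $\nu\le\delta$ of $L(\gamma^t)$. By Proposition \ref{poles}(i), the only letter at $p_0,p_1,p_2$ that does not kill $v$ is $E_t$. Apply \eqref{rel3} to $v$ and use \eqref{cycle}. This gives $E_{p_{t+2},k}E_tv=0$ for all $k$, and $E_{p_{t+1},k}E_tv=0$ for $k>0$. So five of the six terms in \eqref{serre} kill $v$, and therefore the sixth, $X_{t+2}X_{t+1}X_t$, does too. Thus only the contents $0$, $p_t$ and $p_t+p_{t+1}$ can occur, each at most once.

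Now $L_t$ is a subquotient of $L(\gamma^{t+1})\otimes L(\gamma^{t+2})$. In this product $\delta$ arises only as $p_{t+1}+(p_{t+2}+p_t)$. Hence $\dim(L_t)_\delta\le1$. Since the highest $\ell$-weight of $L_t$ has no pole at $p_t$, we have $c_tv=0$.

Finally consider $c_{t+2}=E_{t+1}E_tE_{t+2}$. By \eqref{cycle}, the factor $g(z_t,z_{t+2})$ in \eqref{partial} is a unit divided by $\xi_t-\xi_{t+2}$. So $\partial_{p_t,1}c_{t+2}=[p_{t+1}p_{t+2};F]$ for a unit $F$. Applying $\partial_{p_{t+2},\xi^{-1}}$ and then $\partial_{p_{t+1},\xi^{-1}}$ gives $F(0)\ne0$. By Proposition \ref{poles}, $c_{t+2}v\ne0$.
\end{proof}

Define a linear form $\eta_t$ on $\F_\delta$ by $yv=\eta_t(y)\,c_{t+2}v$ in $L_t$. By Lemma \ref{cartan}(ii), it kills all monomials with a positive index. By \eqref{rel3} and \eqref{cycle}, each $E_sE_{s+1}$ acts as a combination of monomials with a positive index. So $\eta_t$ also kills the three monomials $E_sE_{s+1}E_{s+2}$. It is therefore determined by the vector
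\[
\big(\eta_t(c_0),\eta_t(c_1),\eta_t(c_2)\big)\in\C^3 .
\]
By \eqref{serre}, this vector lies in the plane $x_1+x_2=[2]_{q_i}x_0$. By Lemma \ref{line}, it is nonzero and has $x_t=0$, so its other two coordinates are nonzero. Thus $\eta_0,\eta_1,\eta_2$ are \emph{pairwise non-proportional but linearly dependent}.

By Proposition \ref{poles}(ii), each $\eta_t$ factors through $L_\delta$. Suppose that $\B$ is adapted to $L,L_0,L_1,L_2$. Its elements of content $\delta$ that do not kill the highest vector of $L$ give a basis of $L_\delta$. Since $\dim(L_t)_\delta=1$, the form $\eta_t$ is nonzero on exactly one of these elements. So each $\eta_t$ is a multiple of a vector of the dual basis. Three pairwise non-proportional forms of this kind are linearly independent, a contradiction. This proves (iii).

\subsection{Topological bases}
Let $\B$ be $\B^W$ and let $\mathcal M$ be the class of Weyl modules, or let $\g=\slt$, let $\B$ be $\B^L$ and let $\mathcal M$ be the class of simple modules. Fix a content $\nu$. We use three properties.
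\begin{enumerate}[(a)]
\item Every $b\in\B$ is nonzero on the highest vector of some member of $\mathcal M$.
\item For $V,V'\in\mathcal M$ there is $V''\in\mathcal M$ with $\Ann_\nu V''\subset\Ann_\nu V\cap\Ann_\nu V'$.
\item Every simple module is a quotient of a member of $\mathcal M$.
\end{enumerate}
Property (c) is clear. Property (a) follows from (i), or from (ii) by using long strings that share their smallest element within each coset of $q^{2\Z}$. For simple modules, (b) follows from Proposition \ref{poles}(ii) and \eqref{large}. For Weyl modules, take $V''=W(\gamma\gamma')$. By (F2), an element of $\Ann_\nu W(\gamma\gamma')$ kills the highest vector of $W(\gamma')\otimes W(\gamma)$. By Lemma \ref{tensor}(i) it then lies in $\Ann_\nu W(\gamma)$, and by symmetry in $\Ann_\nu W(\gamma')$.

Let $y\in\F_\nu$. In each $V\in\mathcal M$, expand $yv$ in the basis of nonzero vectors $bv$. If $\Ann_\nu V''\subset\Ann_\nu V$, then the expansion in $V''$ is also valid in $V$. So by (b), the coefficient of $bv$ is the same in all $V$ in which $bv\ne0$; by (a) there is such a $V$. Call this coefficient $y_b$. Distinct members of $\B$ are distinct monomials, because by (a) and (b) any two are independent in some $V$. Hence $y-\sum_by_bb$ is a well-defined element of $\F_\nu$.

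This element kills the highest vector of every member of $\mathcal M$. By (c) and Proposition \ref{faithful}, it is zero in $\A_\nu^-$. The coefficients are unique by (a) and adaptedness. This proves (iv), and completes the proof of Theorem \ref{main}. \qed

\section{Examples and first applications}\label{apps}

\subsection{Rank 1}
For $\g=\slt$ we have $\B_a=\{1,E_{a,0}\}$. So $\B^W$ consists of the products of distinct letters in increasing lexicographic order, which are the monomials used in \cite[\S6.2]{Y}. Although they are not adapted to the simple modules, Theorem \ref{main}(i) shows that they are adapted to all Weyl modules.

Write $k$ for the vertex $aq^k$. Young's example is $L(Y_0^3Y_2^2)$, in the content consisting of the vertices $0$ and $2$. That space has dimension four, but five of his monomials survive. The elements of $\B^L$ of this content are $E_{0,0}E_{2,n}$ and $E_{2,n}E_{0,m}$, with $m,n\ge0$. The strings are $\{2,0\}$, $\{2,0\}$ and $\{0\}$. By Theorem \ref{main}(ii), the survivors are exactly
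\[
E_{0,0}E_{2,0}v,\qquad E_{0,0}E_{2,1}v,\qquad E_{2,0}E_{0,0}v,\qquad E_{2,1}E_{0,0}v .
\]

\subsection{Rank 2}
For $\g=\mathfrak{sl}_3$ and $\{i,j\}=\{1,2\}$, take
\[
\B_{(i,a)}=\{1,\ E_{(i,a),0},\ E_{(j,aq),0}E_{(i,a),0}\}.
\]
The module $W(Y_{1,a}Y_{2,aq})$ has a two-dimensional $\ell$-weight space, of content $(1,a)+(2,aq)$. Theorem \ref{main}(i) gives it the basis
\[
E_{(2,aq),0}E_{(1,a),0}v,\qquad E_{(1,a),0}E_{(2,aq),0}v .
\]

\subsection{Products of Kirillov--Reshetikhin modules}\label{KRsec}
A Kirillov--Reshetikhin module is a module
\[
K=L\big(Y_{i,a}Y_{i,aq_i^2}\cdots Y_{i,aq_i^{2(l-1)}}\big).
\]
Call $(i,a)$ its \emph{bottom} and $(i,aq_i^{2(l-1)})$ its \emph{top}.

\begin{cor}
Let $K_1,\dots,K_N$ be Kirillov--Reshetikhin modules, listed by weakly increasing bottom, with monomial bases $\B_1,\dots,\B_N$. Let $\sigma_s$ raise the index of each letter at a vertex $p$ by the number of $t<s$ such that $K_t$ has top $p$. Then
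\[
\{\sigma_1(b_1)\,\sigma_2(b_2)\cdots\sigma_N(b_N):b_s\in\B_s\}
\]
is a monomial basis of $K_N\otimes\dots\otimes K_1$.
\end{cor}

\begin{proof}
The highest $\ell$-weight of $K_s$ has a simple pole at its top, and its only zero is at a vertex smaller than its bottom. Each $K_t$ is a subquotient of the corresponding product of fundamental modules. So by (F1), all vertices in its contents are at least its bottom. Now apply Proposition \ref{product} repeatedly.
\end{proof}

A simple tensor product does not depend on the order of its factors. So in every type, the corollary reduces the construction of an $\ell$-weight basis for any simple product of Kirillov--Reshetikhin modules to the same problem for the individual factors.

\begin{thebibliography}{CSX}

\bibitem[Ch]{Ch} V. Chari, \emph{Braid group actions and tensor products}, Int. Math. Res. Not. (2002), 357--382.

\bibitem[CL]{CL} V. Chari and S. Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$}, Adv. Math. \textbf{207} (2006), 928--960.

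\bibitem[CM]{CM} V. Chari and A. Moura, \emph{Characters and blocks for finite-dimensional representations of quantum affine algebras}, Int. Math. Res. Not. (2005), 257--298.

\bibitem[CP1]{CP1} V. Chari and A. Pressley, \emph{Quantum affine algebras}, Comm. Math. Phys. \textbf{142} (1991), 261--283.

\bibitem[CP2]{CP2} V. Chari and A. Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001), 191--223.

\bibitem[CSX]{CSX} H. Chen, Y. Su and Y. Xu, \emph{Jantzen filtrations and local Lefschetz theory for quantum loop algebras}, arXiv:2612.41021.

\bibitem[D]{D} I. Damiani, \emph{La $R$-matrice pour les alg\`ebres quantiques de type affine non tordu}, Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998), 493--523.

\bibitem[FM]{FM} E. Frenkel and E. Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. \textbf{216} (2001), 23--57.

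\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. \textbf{248} (1999), 163--205.

\bibitem[FQ]{FQ} R. Fujita and F. Qin, \emph{Freezing operators in representation theory of quantum loop algebras}, arXiv:2601.00687.

\bibitem[GW]{GW} S. Gautam and C. Wendlandt, \emph{Poles of finite-dimensional representations of Yangians}, Selecta Math. \textbf{29} (2023).

\bibitem[H]{H} D. Hernandez, \emph{Simple tensor products}, Invent. Math. \textbf{181} (2010), 649--675.

\bibitem[K]{K} M. Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. \textbf{112} (2002), 117--175.

\bibitem[L]{L} G. Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990), 447--498.

\bibitem[Nak]{Nak} H. Nakajima, \emph{Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras}, Ann. of Math. \textbf{160} (2004), 1057--1097.

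\bibitem[Nao]{Nao} K. Naoi, \emph{Weyl modules, Demazure modules and finite-dimensional representations for non-simply laced type}, Adv. Math. \textbf{229} (2012), 875--934.

\bibitem[NT]{NT} M. Nazarov and V. Tarasov, \emph{Representations of Yangians with Gelfand--Zetlin bases}, J. Reine Angew. Math. \textbf{496} (1998), 181--212.

\bibitem[Ne1]{Ne1} A. Negu\c t, \emph{Category $\mathcal O$ for quantum loop algebras}, preprint, 2025.

\bibitem[Ne2]{Ne2} A. Negu\c t, \emph{$q,t$-characters via shuffle algebras}, arXiv:2612.11690.

\bibitem[R]{R} R. Rim\'anyi, \emph{On the cohomological Hall algebra of Dynkin quivers}, arXiv:1303.3399.

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{Standard modules of quantum affine algebras}, Duke Math. J. \textbf{111} (2002), 509--533.

\bibitem[Y]{Y} C. Young, \emph{Quantum loop algebras and $\ell$-root operators}, preprint, 2012; Transform. Groups \textbf{20} (2015). Numbering follows the preprint.

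\end{thebibliography}
\end{document}
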